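\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\sub}{\subset}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Critical subsets and the Koszul property for points in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach to a finite set $S\sub\PP^n$ a collection of disjoint subsets, defined by incidence conditions alone,
and prove that $S$ is Koszul if and only if all of them are. More generally, we prove a gluing theorem for
overlapping Koszul sets, which may impose dependent conditions on quadrics. This extends Polishchuk's
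Koszulness criterion. His conjecture is the case in which the collection is empty.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

A finite set $S\sub\PP^n$ is called {\it Koszul} if its homogeneous coordinate ring $A_S$ is a Koszul algebra.
We study how much of this property can be read off from the dimensions of the spans of subsets of $S$.
Kempf \cite{K} proved that at most $2n$ points in general linear position are Koszul. Koszul filtrations and
quadratic Gr\"obner bases for such sets were constructed in \cite{CTV} and \cite{CRV}.
Polishchuk \cite[Thm.~0.1]{P} replaced general position by the following condition, where a {\it flat} is an
intersection of $S$ with a linear subspace.

\smallskip\noindent
$(\ast)$ There is a collection $\Lambda$ of at least two flats such that each member $T\ne S$ is disjoint from some
nonempty linearly independent member $T'$ with $T\cup T'\in\Lambda$.
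\smallskip

\noindent
He also conjectured that $S$ is Koszul if it has at most $2r$ points in every $r$-plane, $r\ge1$.
We show that for an arbitrary $S$ the Koszul property depends only on the places where this bound fails.

Define the {\it excess} of a nonempty finite set $X$ by
$$e(X)=|X|-2\dim\spn(X).$$
Call $X$ {\it sparse} if $e(Y)\le0$ for all $Y\sub X$ with $|Y|\ge2$, and {\it critical} if it is a minimal
non-sparse set. A critical set consists of $2r+1$ points spanning an $r$-plane, $r\ge1$.
A family of sets $T_1,\ldots,T_m$, where $m\ge0$ and $|T_i|\ge2$, is {\it thin} if
$$\sum_{i\in I}(|T_i|-2)\le\Big|\bigcup_{i\in I}T_i\Big|-2\quad\text{for all } I\neq\emptyset.$$
For example, this holds if each $T_i$ meets the union of the preceding sets in at most two points.

\begin{thm}\label{main}
Let $T_1,\ldots,T_m$ be a thin family of subsets of $S$ such that every critical subset of $S$ lies in some $T_i$.
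Then $S$ is Koszul if and only if all the $T_i$ are Koszul.
\end{thm}

There is a canonical family of this kind. Join two points of $S$ if they lie in a common critical subset.
The connected components of this graph having more than one point will be called the {\it components} of $S$.

\begin{cor}\label{comp}
A finite set is Koszul if and only if its components are Koszul. In particular, it is Koszul if each component
satisfies $(\ast)$.
\end{cor}

Since $(\ast)$ passes to nonempty subsets \cite[Final remark 1]{P}, this contains the Koszulness criterion of \cite{P}.
The conjecture is the case when there are no components. Unlike both of these statements,
Theorem \ref{main} is an equivalence, and it applies to sets imposing dependent conditions on quadrics.
On the other hand, we do not construct a Koszul filtration, as is done in \cite{P}.

\begin{cor}\label{cor2}
(a) If $p\in S$ lies in no critical subset, then $S$ is Koszul if and only if $S\setminus\{p\}$ is Koszul.

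\noindent
(b) If $S$ has at most $2r+1$ points in every $r$-plane, then $S$ is Koszul if and only if all its critical subsets
are Koszul.
\end{cor}

Incidence conditions cannot in general decide whether a critical set is Koszul, and thinness is needed for both
implications in Theorem \ref{main} (see the final remarks). We deduce that theorem from the next one,
in which critical subsets need not lie in members of the family.

\begin{thm}\label{opt}
Assume that no three points of $S$ are collinear. Among the thin families of subsets of $S$ choose one with
$\sum_i e(T_i)$ maximal. Then $S$ is Koszul if and only if all the $T_i$ are Koszul.
\end{thm}

Members of excess $\le0$ can be dropped from such a family, and three collinear points are not Koszul.
Hence {\it every non-Koszul set has a non-Koszul subset with at least $2r+1$ points in an $r$-plane}.
This is an analogue of Green's theorem on syzygies of points \cite[Thm.~2.1]{G}.

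Our method is to show that certain linear relations in the quadratic dual algebra are inert, in a sense close to
that of Anick \cite{A}. We do this by counting Euler characteristics, in the spirit of the arguments with towers and
immersions of $2$-complexes in group theory (see \cite{H}, \cite{LW}). The combinatorics resembles that of covers in
three-dimensional rigidity theory \cite{CJT}. In particular, Lemma \ref{delete} is modelled on a theorem of
Cheng and Sitharam \cite{CS}.

Section \ref{s1} contains preliminaries on the quadratic dual algebra. The gluing theorem is proved in section \ref{s2},
and the results stated above are derived from it in section \ref{s3}.

\smallskip\noindent
{\it Conventions}. The ground field $k$ is arbitrary and all points are $k$-points. Our statements are unaffected by
field extensions, so we assume that $k$ is algebraically closed. For a finite set $X$ we put $[X]=\min(2,|X|)$.
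``Cut out by quadrics'' is meant scheme-theoretically, inside the linear span.
For standard facts on Koszul algebras see \cite{PP}.

\section{The quadratic dual of a set of points}\label{s1}

\noindent{\bf A reformulation of Koszulness.}
\medskip

Choose a vector representing each point $p\in S$ and denote it also by $p$. For $T\sub S$ let $P_T$ be the
vector space spanned by $T$ and let $C_T=\ker(k^T\to P_T)\sub k^S$. Let $G_T$ be the quotient of the tensor algebra of
$P_T$ by the relations $p^2=0$, $p\in T$. It is dual to the quadratic algebra $qA_T$ defined by the generators and the
quadratic relations of $A_T$. We write $G=G_S$ and $G_p=k[p]/(p^2)$. Put
$$D_j(T)=\operatorname{coker}\Big(\bigoplus_{p\in T}\Tor_j^{G_p}(k,k)\to\Tor_j^{G_T}(k,k)\Big).$$

\begin{lem}\label{D}
$T$ is Koszul if and only if $D_j(T)=0$ for all $j\ge2$.
\end{lem}

\begin{proof}
The space $\Tor_j^{G_p}(k,k)$ is one-dimensional, of internal degree $j$. So the parts of all $D_j(T)$ of internal degree
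$\ne j$ vanish exactly when $G_T$, or equivalently $qA_T$, is Koszul. The part of $\Tor_j^{G_T}(k,k)$ of internal
degree $j$ is $(qA_T)_j^*\sub P_T^{\otimes j}$. The image of our map is the span of the $p^{\otimes j}$, which is $(A_T)_j^*$.
So the remaining parts vanish exactly when $qA_T=A_T$.
\end{proof}

Define $J:C_S\otimes G\to\bigoplus_{p\in S}pG$ by $J(c\otimes x)=(c_ppx)_p$, and put
$$R_T=J(C_T\otimes G),\qquad K_T=\ker\Big(\bigoplus_{p\in T}pG\to G\Big),$$
where the last map is summation. Clearly $R_T\sub K_T$.

\begin{lem}\label{pres}
(a) If $x\in G$ and $px=0$, then $x\in pG$. Thus $G$ is free over $G_p$ and $pG=(G_p)_+\otimes_{G_p}G$.

\noindent
(b) One has $(G_T)_+\otimes_{G_T}G=(\bigoplus_{p\in T}pG)/R_T$ and $\Tor_1^{G_T}(k,G)=K_T/R_T$. In particular, $K_S=R_S$.
\end{lem}

\begin{proof}
(a) A linear form on $P_S$ equal to $1$ at $p$ extends to an odd derivation $\partial$ of $G$. Then $px=0$ gives $x=p\,\partial x$.

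(b) The algebra $G_T$ has generators $y_p$, $p\in T$, and relations $y_p^2$ and $\sum c_py_p$, $c\in C_T$.
Hence the right module $(G_T)_+$ has generators $y_p$ and relations $y_p\cdot p$ and $\sum c_py_p$.
Now tensor with $G$ and use (a).
\end{proof}

\noindent{\bf Ranks.}
\medskip

In the rest of this section $T$ has at least two points and is cut out by quadrics.

\begin{lem}\label{cliff}
For every $\ell$ there are a finite-dimensional algebra $B$ over an extension $k'$ of $k$ and a homomorphism $G_T\to B$,
injective on $(G_T)_{\le\ell+1}$, under which the following elements become invertible:
every $u\in P_T$ which is not a multiple of a point of $T$, and every $pu+up$ with $p\in T$, $u\in P_T\setminus kp$.
\end{lem}

\begin{proof}
Let $q$ be the generic quadratic form on $P_T$ vanishing on $T$, defined over the function field $k'$ of the space of
such forms. Let $B$ be the $\mathbb Z/2$-graded tensor product of the Clifford algebra of $q$ with $G_T/(G_T)_{>\ell+1}$.
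Send $u\in P_T$ to $u\otimes1+1\otimes u$. An element $x$ of degree $j$ goes to $1\otimes x$ plus terms whose second factor
has degree $<j$, which gives injectivity. Modulo a nilpotent ideal, $u^2=q(u)$ and $pu+up=dq_p(u)$.
In the stated cases these scalars are nonzero, because $T$ is cut out by quadrics.
\end{proof}

For a finitely generated left $B$-module $M$ put $\rk M=\dim_{k'}M/\dim_{k'}B$. We have $\rk Bp\le1/2$ since $p^2=0$, and
$Bp+Bu=B$ for $u\in P_T\setminus kp$. Hence $\rk Bp=1/2$, and $B=Bp\oplus Bp'$ for distinct $p,p'\in T$.

For $u\in P_T$ let $\sigma(u)$ be $\emptyset$ if $u=0$, let it be $\{p\}$ if $u$ is a nonzero multiple of $p\in T$,
and let it be $T$ otherwise. Thus $u\in P_{\sigma(u)}$.

\begin{lem}\label{rank}
(a) Let $W_p$, $p\in T$, be subspaces of a finite-dimensional vector space. Then
$2\rk(\sum Bp\otimes W_p)\ge\dim\sum W_p$. If the sum of the $W_p$ is not direct, the right side can be increased by $1$.

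\noindent
(b) Let $Y,Y'\sub T$ and $u\in P_T$. Let $M\sub B\oplus\bigoplus_{p\in Y}B/Bp$ be generated by $(u,1,\ldots,1)$ and by
the elements $(p,0,\ldots,0)$, $p\in Y'$. Then
$$2\rk M\ge[Y\cup Y'\cup\sigma(u)]+[Y\cap Y'].$$
\end{lem}

\begin{proof}
(a) Choose a basis $(w_j)$ of $\sum W_p$ with $w_j\in W_{p_j}$. Our module contains $\bigoplus Bp_j\otimes w_j$.
If the sum is not direct, then some $w\in W_p$ has a nonzero $j$-th coordinate with $p_j\ne p$, and $Bp\otimes w$ maps onto $B/Bp_j$.

(b) Consider the intersection of $M$ with the first summand and its projection to the others. This gives
$2\rk M\ge[Y']+[Y]\ge[Y\cup Y']+[Y\cap Y']$. If $Y\cup Y'=\emptyset$, then $M=Bu$ has rank $[\sigma(u)]/2$.
It remains to treat the case $Y\cup Y'=\{p\}$, $u\notin kp$. If $Y=\emptyset$, then $M=Bp+Bu=B$.
If $Y'=\emptyset$, then $M\simeq B$, since an element annihilating $(u,1)$ annihilates $pu+up$.
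If $Y=Y'=\{p\}$, then $M\cap B\supset Bp+Bpu=B$, so $\rk M=3/2$.
\end{proof}

We also use {\it Hopf's lemma}: if a bilinear map on spaces of dimensions $a,b\ge1$ is nonzero on every pair of nonzero
vectors, then its image spans a space of dimension at least $a+b-1$. Indeed, the kernel of the induced linear map
misses the Segre variety.

\section{Gluing Koszul sets}\label{s2}

Let $T_1,\ldots,T_m$ be subsets of $S$ with at least two points each. We abbreviate $G_{T_i}$, $C_{T_i}$, $R_{T_i}$, $K_{T_i}$
to $G_i$, $C_i$, $R_i$, $K_i$. The notation $G_d$, $G_{d-1}$, $G_\ell$ is reserved for graded pieces of $G$.
For $X\sub S$ let $t(X)$ be the dimension of the image of $C_X$ in $C_S/\sum C_i$, and let
$$\omega(X)=|X|-\sum_i\big(|X\cap T_i|-[X\cap T_i]\big).$$

\begin{thm}\label{glue}
Assume that every $T_i$ is cut out by quadrics and that

\smallskip\noindent
$(\ast\ast)$ \quad $\omega(X)\ge[X]+2t(X)$ for all $X\sub S$.
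\smallskip

\noindent
Then $D_j(S)\simeq\bigoplus_iD_j(T_i)$ for $j\ge2$. Hence $S$ is Koszul if and only if all the $T_i$ are.
\end{thm}

We keep these assumptions throughout the section. Fix a complement $C_0$ to $\sum_{i\ge1}C_i$ in $C_S$.
Sums over $i$ always run from $1$ to $m$. The main step is the following.

\begin{prop}\label{inert}
Let $z\in C_0\otimes G$ and $g_i=(g_{p,i})\in\bigoplus_{p\in T_i}pG$ satisfy $J(z)=\sum g_i$. Assume that $g_i\in R_i$ for all $i$
with at most one exception. Then $z=0$ and all $g_i=0$.
\end{prop}

Since $K_i\sub K_S=J(C_0\otimes G)+\sum R_j$, the proposition in a given degree implies that $K_i=R_i$ in that degree.
It is trivial in degree $0$. We fix $\ell\ge0$, assume it in degrees $\le\ell$, and prove it in degree $\ell+1$.

\medskip
\noindent{\bf Systems.}
\medskip

Let $L_i$ be a graded complement to $(G_i)_+G$ in $G$. By Lemma \ref{pres}(b), $\Tor_1^{G_i}(k,G)$ vanishes in degrees
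$\le\ell$, so $G_i\otimes L_i\to G$ is bijective in these degrees. By Lemma \ref{pres}(a), for $p\in T_i$ the inverse extends
to a $G_p$-linear embedding of $G_{\le\ell}\oplus pG_\ell$. Choose $B_i$ for $T_i$ as in Lemma \ref{cliff}. We get embeddings
$$G_{\le\ell}\oplus pG_\ell\hookrightarrow B_i\otimes L_i,\qquad p\in T_i.$$

A {\it system} $\FF$ consists of a graded subspace $F\sub G_{\le\ell}$ and graded $G_p$-submodules $Q_p$, $p\in S$, with
$F\sub Q_p\sub G_{\le\ell}\oplus pG_\ell$. Let $Q_i\sub B_i\otimes L_i$ be the $B_i$-submodule generated by the $Q_p$, $p\in T_i$.
For a collection $x$ of numbers $x_p$, $x_i$ put
$$\chi(x)=\sum_{p\in S}x_p+\sum_i\Big(x_i-\sum_{p\in T_i}x_p\Big).$$
The Euler characteristic of a system is
$$\delta(\FF)=\dim F+\chi(r),\quad\text{where}\quad r_p=\tfrac12\dim Q_p-\dim F,\quad r_i=\rk Q_i-\dim F.$$
A system has {\it level} $d$, where $0\le d\le\ell$, if $F\sub G_d$ and $Q_p=F\oplus E_p$ with $E_p\sub pG_d$.
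We will show that $\delta>0$ for nonzero systems of any level, whereas a counterexample to Proposition \ref{inert} gives one with
$\delta\le0$. The increment of a quantity under an enlargement of a system is denoted by $\Delta$.

\begin{lem}\label{step}
Let $\FF$ be a system and let $1\le d\le\ell+1$. Let $f\in G_{d-1}$ and $c\in C_0$, where either $f$ lies in no $Q_p$, or $f=0$ and $c=0$.
Let $g_{p,i}\in G_{\le\ell}\oplus pG_\ell$, for $p\in T_i$, be elements of degree $d$ such that

(i) $pg_{p,i}\in Q_p$, and $c_ppf-\sum_ig_{p,i}\in Q_p$ for all $p\in S$;

(ii) $\sum_{p\in T_i}g_{p,i}\in Q_i$ for all $i$.

\noindent
Adjoin $f$ to $F$, and adjoin $f$, $pf$ and the $g_{p,i}$ to $Q_p$. Then for some $X\sub S$ with $c\in C_X+\sum C_i$ one has
$$\Delta\delta\le\dim(kf)-t(X)-\tfrac12[X].$$
If (ii) fails for one index, the same holds without the last term.
\end{lem}

\begin{proof}
Let $Y'=\{p:\ pf\in Q_p\}$ if $f\ne0$, and $Y'=\emptyset$ if $f=0$. Working modulo $Q_p$, choose a complement $W_p$ to $k\,pf$
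in the span of $pf$ and the $g_{p,i}$. Write $g_{p,i}\equiv\lambda_{p,i}pf+w_{p,i}$ with $w_{p,i}\in W_p$, taking $\lambda_{p,i}=0$
when $pf\in Q_p$. By (i), $\sum_iw_{p,i}=0$ for all $p$, and $c_p=\sum_i\lambda_{p,i}$ for $p\notin Y'$. Put
\begin{gather*}
Y_i=\{p\in T_i:\ w_{p,i}\ne0\},\qquad Y=\bigcup Y_i,\qquad Y'_i=Y'\cap T_i,\\
u_i=\sum_{p\in T_i}\lambda_{p,i}p,\qquad X_i=Y_i\cup Y_i'\cup\sigma(u_i),\qquad X=Y'\cup\bigcup X_i,
\end{gather*}
where $\sigma(u_i)$ is taken in $T_i$. Modulo $C_i$ the vector $(\lambda_{p,i})_p$ is supported on $\sigma(u_i)$. So $c\in C_X+\sum C_i$.

The $w_{p,i}$ span $W_p$ and have sum zero, so $\sum\dim W_p\le\sum|Y_i|-|Y|$.
Also, $2\Delta r_p$ equals $\dim W_p-1$ for $p\in Y'$ and $\dim W_p$ otherwise.
The quotient of the new $Q_i$ by the old one is an image of
$$(B_i\otimes kf)\oplus\bigoplus_{p\in T_i}(B_i/B_ip)\otimes W_p.$$
The kernel contains $p\otimes f$ for $p\in Y_i'$, and by (ii) it contains $u_i\otimes f+\sum_p1\otimes w_{p,i}$.
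By Lemma \ref{rank}(b),
$$2\Delta r_i\le\sum_{p\in T_i}\dim W_p-[X_i]-[Y_i\cap Y_i'].$$
Adding up, we obtain
\begin{align*}
2\Delta\delta-2\dim(kf)&\le\sum_i\big(|Y_i|+|Y_i'|-[X_i]-[Y_i\cap Y_i']\big)-|Y|-|Y'|\\
&=\Big(\sum_i\big(|Y_i\cup Y_i'|-[X_i]\big)-|Y\cup Y'|\Big)\\
&\qquad+\Big(\sum_i\big(|Y_i\cap Y_i'|-[Y_i\cap Y_i']\big)-|Y\cap Y'|\Big).
\end{align*}
We have $|X|-|Y\cup Y'|\le\sum(|X_i|-|Y_i\cup Y_i'|)$. So the first of these two expressions is at most
$\sum(|X_i|-[X_i])-|X|\le-\omega(X)$. The second is at most $-\omega(Y\cap Y')\le0$. Now apply $(\ast\ast)$.

If (ii) fails for the index $i$, the elements $p\otimes f$, $p\in Y_i'$, still generate a submodule of the kernel of rank
$[Y_i']/2\ge[Y_i\cap Y_i']/2$. So the bound on $2\Delta\delta$ grows by at most $[X_i]\le[X]$.
\end{proof}

In particular, adjoining a vector $f$ alone gives $\Delta\delta\le1$, and adjoining the $g_{p,i}$ alone gives $\Delta\delta\le0$.
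Call an element $c$ of a nonzero subspace $C'\sub C_0$ {\it general} if it lies in none of the finitely many spaces
$C_X+\sum C_i$ that do not contain $C'$. For such $c$ the set $X$ of the lemma has $t(X)\ge\dim C'$, hence $[X]=2$. Therefore
\begin{equation}\label{general}
\Delta\delta\le-\dim C',\quad\text{or}\quad\Delta\delta\le1-\dim C'\ \text{ if (ii) fails once.}
\end{equation}

\begin{lem}\label{many}
Let $\FF$ have level $d\ge1$ and let $Z\sub C_0\otimes G_{d-1}$ be a subspace. Let $g_{p,i}:Z\to G_d$, $p\in T_i$, be linear maps such that
$$pg_{p,i}(z)\in Q_p,\qquad J(z)_p-\sum_ig_{p,i}(z)\in F,\qquad\sum_{p\in T_i}g_{p,i}(z)\in F.$$
Let $F'$ be the smallest subspace with $Z\sub C_0\otimes F'$. Adjoin $F'$ to $F$, and adjoin $F'$, $pF'$ and the $g_{p,i}(Z)$ to $Q_p$.
Then $\Delta\delta\le-\dim Z$.
\end{lem}

\begin{proof}
We proceed in stages. Suppose that a subspace $F^1\sub F'$ has been adjoined, together with the $g_{p,i}(Z^1)$, where
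$Z^1=Z\cap(C_0\otimes F^1)\ne Z$. Choose a minimal $F^2$ between $F^1$ and $F'$ with $Z^2=Z\cap(C_0\otimes F^2)\ne Z^1$.
Put $a=\dim Z^2/Z^1$ and $b=\dim F^2/F^1$. By minimality the contraction
$$Z^2/Z^1\times(F^2/F^1)^*\to C_0$$
is nonzero on pairs of nonzero vectors. By Hopf's lemma its image spans a space $C'$ of dimension at least $a+b-1$.
The image is irreducible, so it contains a general element $c$ of $C'$, coming from some $z\in Z^2$ and $\varphi\in(F^2/F^1)^*$.

First adjoin the hyperplane $\ker\varphi\sub F^2$, one vector at a time. This raises $\delta$ by at most $b-1$.
Next adjoin $f\in F^2$ with $\varphi(f)=1$ together with the $g_{p,i}(z)$. Since $z-c\otimes f\in C_0\otimes\ker\varphi$,
Lemma \ref{step} applies, and by \eqref{general} this lowers $\delta$ by at least $a+b-1$.
Finally adjoin the $g_{p,i}(z')$ for $z'$ running through a basis of $Z^2$. This does not raise $\delta$.
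So $\delta$ drops by at least $a$ at this stage.
\end{proof}

\noindent{\bf Flows.}
\medskip

Let $W=(W_p)_{p\in S}$ be a family of subspaces of a finite-dimensional space. Put $W_i=\sum_{p\in T_i}W_p$.
Let $H_1(W)$ and $H_0(W)$ be the kernel and cokernel of
$$\bigoplus_i\ker\Big(\bigoplus_{p\in T_i}W_p\to W_i\Big)\to\bigoplus_{p\in S}W_p.$$
Elements of $H_1(W)$ are called {\it flows}. They are collections $g_{p,i}\in W_p$, $p\in T_i$, with $\sum_pg_{p,i}=0$ and $\sum_ig_{p,i}=0$.
The space $H_0(W)$ maps onto $\sum W_p$. Writing $\chi(W)$ for $\chi$ of the dimensions of the $W_p$ and $W_i$, we have
$$\chi(W)=\dim H_0(W)-\dim H_1(W).$$
For a system of level $d$ put $U_p=\{x\in G_d:\ px\in E_p\}$. This space contains $F$.

\begin{lem}\label{flow}
If $\FF$ has level $d$ and $H_1(U/F)\ne0$, then there is a system of level $d$ with strictly larger $F$ and with $\delta\le\delta(\FF)$.
\end{lem}

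\begin{proof}
Choose a minimal subspace $F^+/F\sub G_d/F$ containing the values of a nonzero flow. Put $W_p=(F^+\cap U_p)/F$,
$a=\dim H_1(W)$ and $b=\dim F^+/F$. The values of each nonzero element of $H_1(W)$ span $F^+/F$. In particular, $\chi(W)\ge b-a$.

Let $\Gamma$ be the bipartite graph formed by the edges $(p,i)$ on which some element of $H_1(W)$ is nonzero.
Let $s$ be the number of its vertices of type $i$. Consider a connected component with $s'$ such vertices and with point set $Y$.
Then $|Y|\ge2$, so $\omega(Y)\ge2$, and the component has at most $2s'+|Y|-2$ edges. So its cycle space has dimension at most $s'-1$.
Applying a nonzero functional on $F^+/F$ to a nonzero element of $H_1(W)$ gives a nonzero cycle of $\Gamma$.
Hence $a+b\le s$ by Hopf's lemma.

Replace $F$ by $F^+$ and $E_p$ by $E_p+pF^+$. Then $2\Delta r_p=-\dim W_p$. The quotient of the new $Q_i$ by the old one is
an image of $B_i\otimes(F^+/F)$ in which $\sum_{p\in T_i}B_ip\otimes W_p$ vanishes. By Lemma \ref{rank}(a), $2\Delta r_i\le-\dim W_i$.
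If $i$ is a vertex of $\Gamma$, the sum defining $W_i$ is not direct, so $2\Delta r_i\le-\dim W_i-1$. Thus
$$2\Delta\delta\le2b-\chi(W)-s\le a+b-s\le0.\qedhere$$
\end{proof}

\begin{lem}\label{pos}
Every nonzero system of level $d\le\ell$ has $\delta>0$.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, either $F=k$ and $\delta=1$, or $F=0$ and $\delta=\omega(Y)/2>0$, where $Y=\{p:\ E_p\ne0\}$.

Let $d\ge1$ and let $\FF$ be a counterexample with $\dim F$ maximal. By Lemma \ref{flow}, $H_1(U/F)=0$.
Put $I_p=pG_{d-1}\sub U_p$. Let $Z$ be the kernel of the map $C_0\otimes G_{d-1}\to H_0(U/F)$ induced by $J$, and let $a=\dim Z$.
By the definition of $Z$ there are linear maps $g_{p,i}:Z\to U_p$ as in Lemma \ref{many}. That lemma gives a system $\FF^+$ with
\begin{equation}\label{upper}
\delta(\FF^+)\le\delta(\FF)-a\le-a.
\end{equation}
It consists of $F'\oplus F$ and the modules $Q_p^+=F'\oplus N_p\oplus E_p$, where $F+pF'\sub N_p\sub U_p$.
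Let $\FF'$ be the system of level $d-1$ formed by $F'$ and the modules $Q'_p=F'\oplus(N_p\cap I_p)$. Put $V_p=N_p+I_p$.

We claim that for $v=p$ and for $v=i$
\begin{equation}\label{local}
r_v(\FF^+)\ge r_v(\FF')+\tfrac12\big(\dim V_v/I_v+\dim U_v/I_v\big)-\dim F,
\end{equation}
with equality for $v=p$. The latter holds because $E_p\simeq U_p/I_p$. For $v=i$ consider the projection
$$\pi:B_i\otimes L_i\to B_i\otimes(L_i)_d=B_i\otimes(G_d/I_i),$$
and denote images in $G_d/I_i$ by bars. Then $\pi(Q_i')=0$ and
$$\pi(Q_i^+)=B_i\otimes\overline V_i+\sum_{p\in T_i}B_ip\otimes\overline U_p.$$
So \eqref{local} follows from Lemma \ref{rank}(a), applied modulo $\overline V_i$. Consequently
$$\delta(\FF^+)\ge\delta(\FF')+\dim F+\tfrac12\big(\chi(V/F)+\chi(U/F)\big)-\chi(I).$$

Put $h=\dim G_d+\dim(C_0\otimes G_{d-1})$. From $K_S=J(C_0\otimes G)+\sum K_i$ we get $\chi(I)\le\dim H_0(I)\le h$.
The surjection $H_0(U/F)\to G_d/F$ kills the image of $C_0\otimes G_{d-1}$, so
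$$\chi(U/F)=\dim H_0(U/F)\ge h-\dim F-a.$$
The same bound holds for $V/F$, since $H_1(V/F)\sub H_1(U/F)=0$ and the kernel of $C_0\otimes G_{d-1}\to H_0(V/F)$ lies in $Z$.
Hence $\delta(\FF^+)\ge\delta(\FF')-a$. By \eqref{upper} and induction, $\FF'=0$.

It follows that $a=0$, $\FF^+=\FF$, $F\cap I_p=0$ and $\delta(\FF)=0$, and that \eqref{local} is an equality for every $i$.
This equality forces $\pi$ to be injective on $Q_i$, and the sum of the $\overline U_p/\overline F$, $p\in T_i$, to be direct.
Injectivity of $\pi$ on $F$ gives $F\simeq\overline F$. Injectivity on $E_p$ gives $U_p\cap I_i=I_p$, hence
$U_p/V_p\simeq\overline U_p/\overline F$. Now \eqref{local} reads $r_p=\frac12\dim U_p/V_p$ and $r_i=\sum_{p\in T_i}r_p$. So
$$0=\delta(\FF)=\dim F+\tfrac12\sum_p\dim U_p/V_p.$$
Thus $F=0$ and all $U_p=I_p$, that is, $\FF=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inert}]
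Let $z\in C_0\otimes G_\ell$ and $g_{p,i}\in pG_\ell$ be a counterexample. If $g_i\in R_i$, then $\sum_pg_{p,i}=0$ in $B_i\otimes L_i$.
So condition (ii) of Lemma \ref{step} fails for at most one index. We start from the zero system.

If $z=0$, adjoin the $g_{p,i}$. The result has $\delta\le0$.
If $z\ne0$, let $F$ be the smallest subspace with $z\in C_0\otimes F$, and let $b=\dim F$.
The contractions of $z$ with the elements of $F^*$ form a space $C'$ of dimension $b$.
Choose $\varphi\in F^*$ giving a general element of $C'$. Adjoin $\ker\varphi$, and then adjoin $f\in F$ with $\varphi(f)=1$ together
with the $g_{p,i}$. By \eqref{general} the result has $\delta\le(b-1)+(1-b)=0$.

In both cases we have a nonzero system of level $\ell$ with $\delta\le0$, contrary to Lemma \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
We now know that $K_i=R_i$, so $G$ is a free left $G_i$-module by Lemma \ref{pres}(b).
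That lemma and Proposition \ref{inert} give an exact sequence of right $G$-modules
$$0\to(C_0\otimes G)\oplus\bigoplus_i\bigoplus_{p\in T_i}pG\to
\bigoplus_{p\in S}pG\oplus\bigoplus_i\big((G_i)_+\otimes_{G_i}G\big)\to G_+\to0,$$
where $(z,(g_i))$ goes to $(J(z)+\sum g_i,(-g_i\bmod R_i))$. Apply $\Tor^G(-,k)$ and let $j\ge2$.
The space $\Tor_{j-1}^G(G_+,k)=\Tor_j^G(k,k)$ lives in internal degrees $\ge j$, while $\Tor_{j-2}$ of the left term lives in
degree $j-1$. So the connecting map between them vanishes. By freeness, $\Tor_j^G(k,k)$ is therefore the cokernel of
$$\bigoplus_i\bigoplus_{p\in T_i}\Tor_j^{G_p}(k,k)\to\bigoplus_{p\in S}\Tor_j^{G_p}(k,k)\oplus\bigoplus_i\Tor_j^{G_i}(k,k).$$
Dividing by the image of the sum over $p\in S$ gives $D_j(S)\simeq\bigoplus D_j(T_i)$. The last assertion follows from Lemma \ref{D}.
\end{proof}

\section{Critical subsets}\label{s3}

Note that $e(X)=2\dim C_X+2-|X|$. Define the {\it value} of a finite family of subsets $T_i\sub S$, $|T_i|\ge2$, to be
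$$2\dim\sum C_{T_i}-\sum(|T_i|-2).$$
Let $\nu(S)\ge0$ be the largest value, and call the families attaining it {\it optimal}.
We will use several times that $\sum|X_i|-|\bigcup X_i|$ does not decrease when the sets $X_i$ are enlarged.

\begin{lem}\label{optimal}
(a) An optimal family satisfies $(\ast\ast)$ and is thin.

\noindent
(b) Assume that no three points of $S$ are collinear. Then the value of a thin family is $\sum e(T_i)$,
and the members of an optimal family are flats.
\end{lem}

\begin{proof}
(a) Condition $(\ast\ast)$ is clear for $|X|\le1$. Let $|X|\ge2$. Adding to $X$ a member $T_i$ with $|X\cap T_i|\ge2$ does not increase
$\omega$ and does not decrease $t$. So we can assume that $X$ contains all such members. Replacing them by the single set $X$
changes the value by $2t(X)+2-\omega(X)$, which must be $\le0$. Thinness follows from $\omega(\bigcup_{i\in I}T_i)\ge2$.

(b) Suppose that nonzero vectors $c_i\in C_{X_i}$, $i\in I\ne\emptyset$, have sum zero. Their supports $Y_i$ have at least four points each,
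and every point of $\bigcup Y_i$ lies in at least two of them. So $\sum(|Y_i|-2)\ge|\bigcup Y_i|$, and hence
$\sum(|X_i|-2)\ge|\bigcup X_i|$. This is impossible in a thin family, even after one point is added to one member.
Thus $\sum C_{T_i}$ is direct for all such families, and their value is $\sum e(T_i)$.
If a member of an optimal family were not a flat, adding to it one more point of $S$ from its span would increase the value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
By Lemma \ref{optimal} the chosen family is optimal, satisfies $(\ast\ast)$, and consists of flats. If either $S$ or all the $T_i$
are Koszul, then all the $T_i$ are cut out by quadrics. So Theorem \ref{glue} applies.
\end{proof}

\begin{lem}\label{delete}
A finite set $Y$ can be made sparse by deleting at most $\nu(Y)$ points.
\end{lem}

\begin{proof}
Let $Y_0$ be a maximal sparse subset of $Y$. Let $X_1,\ldots,X_b$ be the maximal subsets of $Y_0$ of excess $0$.

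We claim that $\sum C_{X_j}$ is direct. Otherwise take a minimal $I$ for which the kernel of $\bigoplus_{j\in I}C_{X_j}\to C_Y$
has dimension $s\ge1$. Then $|I|\ge2$, and the kernel projects injectively to each $C_{X_j}$, $j\in I$.
The support of its image is sparse, so it has at least $2s+2$ points. A point lying in one of these supports lies in at least two.
Hence $X=\bigcup_{j\in I}X_j$ satisfies
$$|X|\le\sum_{j\in I}|X_j|-(s+1)|I|,\qquad\dim C_X\ge\sum_{j\in I}\dim C_{X_j}-s.$$
This gives $e(X)\ge(s-1)(|I|-2)\ge0$. So $e(X)=0$, contradicting the maximality of the $X_j$.

Each $p\in Y\setminus Y_0$ lies in a critical subset $D$ of $Y_0\cup\{p\}$. Then $e(D\setminus\{p\})=0$ and $p\in\spn(D\setminus\{p\})$.
So $p$ lies in the span of some $X_j$. Add each such $p$ to one such $X_j$. By the claim the family $(X_j)$ had value $0$,
and each added point raises the value by $1$. Hence $|Y\setminus Y_0|\le\nu(Y)$.
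\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ contains three collinear points, they form a critical set and so lie in some $T_i$. Then neither $S$ nor $T_i$ is cut out by quadrics,
and neither is Koszul. So assume that no three points are collinear.

Let $(X_j)$ be a thin family, and choose a thin family of subsets in each $X_j$. The union of these families is thin.
Indeed, given a subfamily, let $Y_j$ be the union of its members chosen in $X_j$. The sum of $|T|-2$ over the subfamily is at most
$\sum_{Y_j\ne\emptyset}(|Y_j|-2)\le|\bigcup Y_j|-2$. By Lemma \ref{optimal} it follows that
\begin{equation}\label{super}
\sum_j\nu(X_j\cap Y)\le\nu(Y)\quad\text{for all }Y\sub S.
\end{equation}

Let $X\sub S$ with $|X|\ge2$. By Lemma \ref{delete}, deleting at most $\sum_i\nu(X\cap T_i)$ points makes every $X\cap T_i$ sparse.
What remains of $X$ has no critical subset, so it is sparse. Putting points back if necessary, we can assume that at least two remain.
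Deleting a point lowers the excess by at most $1$, so $e(X)\le\sum_i\nu(X\cap T_i)$.

Apply this to the members of an optimal family $(X_j)$ for $S$ and use \eqref{super}:
$$\nu(S)=\sum_je(X_j)\le\sum_{i,j}\nu(X_j\cap T_i)\le\sum_i\nu(T_i).$$
Now choose an optimal family in each $T_i$. Their union is thin and has value $\sum\nu(T_i)$, so it is optimal for $S$.
By Theorem \ref{opt}, Koszulness of all its members is equivalent both to Koszulness of $S$ and to Koszulness of all the $T_i$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{comp} and \ref{cor2}]
The components are disjoint, so they form a thin family. This gives Corollary \ref{comp}. It also gives Corollary \ref{cor2}(a), where
$S$ and $S\setminus\{p\}$ have the same components.

For (b) we show that the family of all critical subsets is thin. Here $e\le1$ on all nonempty subsets of $S$.
For intersecting sets one has $e(X\cup D)\ge e(X)+e(D)-e(X\cap D)$. So if $e(X)=1$ and a critical set $D\not\sub X$ meets $X$,
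then $|X\cap D|=1$ and $e(X\cup D)=1$.
Order the critical subsets of a component as $D_1,D_2,\ldots$ so that $D_{j+1}$ meets $X_j=D_1\cup\ldots\cup D_j$.
Then $e(X_j)=1$ for all $j$. Suppose that $D_{j+1}\sub X_j$, and take the least $s$ with $D_{j+1}\sub X_s$.
Then $D_{j+1}$ meets each of $X_{s-1}$ and $D_s$ in at most one point, which is absurd since $|D_{j+1}|\ge3$.
So $|D_{j+1}\cap X_j|=1$ for all $j$, and the family is thin.
\end{proof}

\noindent{\bf Final remarks.}

\smallskip\noindent
{\bf 1.} Theorem \ref{glue} lets one replace the points in Kempf's theorem by arbitrary Koszul sets.
Let $S=T_1\sqcup\ldots\sqcup T_m$, where $T_i$ is Koszul and spans a subspace of dimension $n_i\ge1$. Assume that
$$\dim\spn(X)\ge\sum_{i\in I}n_i+s/2$$
whenever $|X|\ge2$ and $X$ is the union of the $T_i$, $i\in I$, and of $s$ points taken from distinct other members.
For such $X$ we have $\omega(X)=2|I|+s$ and $t(X)\le|I|+s/2-1$. As in Lemma \ref{optimal}(a) this implies $(\ast\ast)$, so $S$ is Koszul.
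The assumption holds for general projective translates of the $T_i$ as soon as $\sum n_i\le n$.

For example, the eight vertices of a cube form a complete intersection of quadrics and hence a Koszul set.
So we get Koszul unions of $m$ cubes in $\PP^{3m}$, described by incidence conditions. They are not sparse.
They impose dependent conditions on quadrics, so by \cite[Final remark 1]{P} they do not satisfy $(\ast)$ either.

\smallskip\noindent
{\bf 2.} Conca, Trung and Valla \cite{CTV} proved that $s$ points of $\PP^r_{\mathbb C}$ with algebraically independent coordinates are Koszul
if and only if $s\le1+r+r^2/4$. For $r\ge4$ this gives Koszul sets of $2r+1$ points in general linear position.
A set of $2r+1$ points on a rational normal curve in $\PP^r$ is also in general linear position, but it is not cut out by quadrics.
Both sets are critical. So the bound in the definition of sparseness cannot be raised, and Corollary \ref{cor2}(b) cannot be turned into
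a characterization by incidence conditions alone.

\smallskip\noindent
{\bf 3.} Without thinness both implications of Theorem \ref{main} fail for the family of all critical subsets.
The vertex set of a cube is Koszul, while its seven-point subsets are critical and are not cut out by quadrics.
Conversely, take more than $1+r+r^2/4$ generic points in $\PP^r_{\mathbb C}$, $r\ge4$. By the theorem just quoted this set is not Koszul,
although all its critical subsets are.

\end{document}
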